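\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\title{A short determination of the congruence kernel\\ of a rank one arithmetic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\begin{document}
\maketitle

\section*{Abstract}
Let $\Gamma$ be an arithmetic lattice in a simply-connected, absolutely
almost simple group of rank one over a non-archimedean local field.
Mason, Premet, Sury and Zalesskii proved that the congruence kernel of
$\Gamma$ is the free profinite group $\hat F_\omega$ when $\Gamma$ is
cocompact, and otherwise a free profinite product of $\hat F_\omega$
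and copies of $(\mathbb Z/p\mathbb Z)^{2^{\aleph_0}}$. We give a short
proof which treats all types of group and all characteristics alike.
It rests on the observation that the congruence kernel of a cusp group
is a {\it direct factor} of its profinite completion. The proof also
shows that the abelian factors form a constant family over the Cantor
set.

\medskip
\noindent{\it 2020 Mathematics Subject Classification}: 20G30, 11F06,
20E08, 20E18.

\section*{Introduction}

Let $k$ be a global field, $S$ a finite, non-empty set of places
including the archimedean ones, and $\cO$ the ring of $S$-integers.
Let $\bG\leq\mathbf{GL}_n$ be a connected, simply-connected, absolutely
almost simple $k$-group. For a non-zero ideal $\fq$ of $\cO$, write
$\bG(\fq)$ for the kernel of reduction modulo $\fq$ on $\bG(\cO)$. A
group $M$ commensurable with a subgroup of $\bG(\cO)$ has a profinite
completion $\hat M$, and also a {\it congruence completion}
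$\overline M$, taken with respect to the subgroups
$M(\fq)=M\cap\bG(\fq)$. Following Serre [S1], one compares them by
means of the {\it congruence kernel}
$$
C(M)=\ker(\hat M\longrightarrow\overline M).
$$

Mel'nikov [Me1] identified $C({\rm SL}_2(\mathbb Z))$ with
$\hat F_\omega$, the free profinite group of countably infinite rank.
For $\bG=\mathbf{SL}_2$ and card $S=1$, Lubotzky [L1] found a copy of
$\hat F_\omega$ inside the congruence kernel, and over function fields
Zalesskii [Z] described the whole kernel. Mason, Premet, Sury and
Zalesskii [MPSZ] extended this description to the following setting,
which we adopt throughout.

Let $v$ be a non-archimedean place at which $\bG$ has rank $1$, and put
$G=\bG(k_v)$. Let $\Gamma$ be a lattice in $G$ commensurable with
$\bG(\cO)$. It is called {\it non-uniform} if it is not cocompact. Our
purpose is to give a simpler proof of the principal results of [MPSZ].

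\medskip
\noindent{\bf Theorem A.} {\it For cocompact $\Gamma$ we have
$C(\Gamma)\cong\hat F_\omega$.}

\medskip
\noindent{\bf Theorem B.} {\it For non-uniform $\Gamma$ the field $k$
has characteristic $p>0$, and
$$
C(\Gamma)\cong\hat F_\omega\amalg N(\Gamma).
$$
Here $N(\Gamma)$ is the free profinite product, over the Cantor set, of
copies of
$$
K_p=(\mathbb Z/p\mathbb Z)^{2^{\aleph_0}}.
$$}

\noindent The statement in [MPSZ] does not specify the space indexing
the factors. The form above names a single profinite group for each
$p$.

Nearly all the difficulty lies in Theorem B. Its proof in [MPSZ], the
only one known to us, has two parts. The first finds the congruence
kernels of the unipotent groups at the cusps. It runs through the Tits
classification, once to prove a rationality theorem and again to
compute with hermitian forms. The second part applies Zalesskii's
Kurosh theorem for closed normal subgroups [Z]. This leaves a
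projective factor, which is replaced by $\hat F_\omega$ through a case
analysis involving Zel'manov's theorem on compact torsion groups and
the Barnea--Larsen theorem on the non-linearity of free pro-$p$ groups.

None of these tools is needed here. We start, as in [MPSZ], from strong
approximation and from a decomposition
$\Delta=F_r*\Theta_1*\cdots*\Theta_m$ of a congruence subgroup of
$\Gamma$, with $F_r$ free and the $\Theta_i$ unipotent (Section 1). We
then factor the congruence map as
$$
\hat\Delta\ \stackrel{\phi}{\longrightarrow}\
R=\hat F_r\amalg\overline\Theta_1\amalg\cdots\amalg\overline\Theta_m\
\stackrel{\pi}{\longrightarrow}\ \overline\Delta .
$$
A count of generators gives $\ker\pi\cong\hat F_\omega$ (Section 2);
the case $m=0$ is Theorem A. Bilinearity of the commutator gives
$\hat\Theta_i\cong K_p\times\overline\Theta_i$ (Section 3). Thus $\phi$
splits, and Theorem B follows by comparing universal properties
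(Section 4). The earlier work behind each step is indicated in the
corresponding section.

The rationality theorem of [MPSZ] plays no part in this argument. For
completeness we recover it in Section 5. The hypothesis made in [MPSZ],
that the group of $k$-rational elements is non-abelian, can be
weakened.

\medskip
\noindent{\bf Theorem C.} {\it The unipotent radical of a minimal
parabolic $k_v$-subgroup of $\bG$ is defined over $k$ as soon as it
contains a non-trivial element of $\bG(k)$.}

\medskip
Homomorphisms of profinite groups are always continuous, and generation
is meant topologically. The least number of generators of a profinite
group $A$ is denoted by $d(A)$.

\section{Arithmetic lattices: discrete results}

The completion $\widehat{\Gamma(\fq)}$ is the preimage in $\hat\Gamma$
of $\overline{\Gamma(\fq)}$, so $C(\Gamma)=C(\Gamma(\fq))$. In
particular we may assume that $\Gamma\leq\bG(\cO)$. Congruence
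completions are then closures in
$\prod_{w\notin S}\mathbf{GL}_n(\cO_w)$, where $\cO_w$ is the valuation
ring of $k_w$. A statement holds {\it for small} $\fq$ if it holds for
all non-zero ideals inside some fixed non-zero ideal.

Note that $v\in S$. Otherwise $\Gamma$ would be bounded and discrete,
hence a finite lattice in the non-compact group $G$.

\begin{lem}
Let $\bH$ be either $\bG$ or the unipotent radical of a parabolic
$k$-subgroup. For small $\fq$,
$$
\overline{\Gamma(\fq)\cap\bH}=\prod_{w\notin S}
\{g\in\bH(\cO_w)\mid g\equiv I_n \bmod \fq\cO_w\}.
$$
Moreover $\Gamma$ has no solvable subgroup of finite index.
\end{lem}

\begin{proof}
The group $\bH(\cO)$ is dense in $\prod_{w\notin S}\bH(\cO_w)$. For
$\bG$ this is the strong approximation theorem ([PR, Theorem 7.12],
[P]), which applies since $v\in S$ and $G$ is not compact. For a
unipotent radical it holds because the underlying $k$-variety is an
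affine space. The closure of the finite index subgroup $\Gamma\cap\bH$
is therefore open, and for small $\fq$ it contains the displayed
product. That product is open and closed and meets $\Gamma$ in
$\Gamma(\fq)\cap\bH$, which gives the equality.

In particular $\Gamma$ is dense in an open subgroup of $\bG(k_w)$ for
$w\notin S$. Hence it is Zariski-dense in the connected, non-solvable
group $\bG$.
\end{proof}

The group $G$ acts properly and without inversion on its Bruhat--Tits
tree $T$. The ends of $T$ correspond to the minimal parabolic
$k_v$-subgroups. If $\bU$ is the unipotent radical of such a subgroup,
then $\bU(k_v)$ preserves each horosphere centred at the corresponding
end and is transitive on it.

Suppose that $\Gamma$ is non-uniform. An $S$-arithmetic subgroup of a
$k$-anisotropic group is cocompact [Mar, I.3.2], so $\bG$ is
$k$-isotropic. It then has $k$-rank $1$ and contains the additive group
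as a $k$-subgroup. Since $\bG(\cO)$ is discrete in $G$, the ring $\cO$
is discrete in $k_v$. This forces $S=\{v\}$, so $k$ is a function
field. We may therefore apply the reduction theory of Behr [Be] and
Harder [H], in the geometric form given in [BW, Section 3].

\begin{thm}[Reduction theory]
Suppose that $k$ is a function field, $S=\{v\}$ and $\bG$ has $k$-rank
$1$. There is a $\bG(\cO)$-invariant family $\mathcal B$ of pairwise
disjoint closed horoballs in $T$, centred at ends corresponding to
parabolic $k$-subgroups, such that the complement of their union has
relatively compact image in $\bG(\cO)\backslash T$.
\end{thm}

For cocompact $\Gamma$ we put $\mathcal B=\emptyset$. In either case the
edges contained in no member of $\mathcal B$ form finitely many
$\Gamma$-orbits.

Theorem 1.2 takes the place of Lubotzky's description of
$\Gamma\backslash T$ [L2, Theorem 6.1], from which [MPSZ] starts. That
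description covers non-arithmetic lattices too, and so involves
parabolic subgroups defined only over $k_v$. Apart from the field of
definition, part (a) below is the decomposition of [MPSZ, Lemma 2.1,
Theorem 3.5].

\begin{lem}
For small $\fq$ the group $\Delta=\Gamma(\fq)$ has the following
properties.
\begin{itemize}
\item[(a)] $\Delta=F_r*\Theta_1*\cdots*\Theta_m$, where $F_r$ is free of
finite rank $r$, $r+m\geq2$, and $\Theta_i=\Delta\cap\bU_i$ for the
unipotent radical $\bU_i$ of a proper parabolic $k$-subgroup. We have
$m=0$ exactly when $\Gamma$ is cocompact.
\item[(b)] $\overline\Delta=Q_1\times Q_2$ with $Q_1,Q_2$ infinite
closed subgroups, and
$\overline\Theta_i=(\overline\Theta_i\cap Q_1)\times
(\overline\Theta_i\cap Q_2)$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
For each $B\in\mathcal B$, collapse the subtree spanned by the vertices
of $B$ to a point. This gives a tree $T'$ on which $\Gamma$ acts with
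finite quotient. All edge and vertex stabilizers are finite, except for
the stabilizers $\Gamma_B$ of the horoballs.

Let $\bU$ be the unipotent radical belonging to $B$, and put
$U=\Gamma\cap\bU\leq\Gamma_B$. The group $\Gamma_B$ acts with finite
stabilizers on any horosphere of vertices with the same centre as $B$.
Since $\bU$ is $k$-split and $k_v/\cO$ is compact, $U$ is cocompact in
$\bU(k_v)$, and so has finitely many orbits on this horosphere. Hence
$|\Gamma_B:U|$ is finite. Given $g\in\Gamma_B\setminus U$, choose a
polynomial $f$ over $\cO$ which vanishes on $\bU$ but not at $g$. If
$f(g)\notin\fq$, then $g\notin U\Gamma(\fq)$. Applying this to coset
representatives, we get $\Delta\cap\Gamma_B=\Delta\cap\bU$ for small
$\fq$.

For small $\fq$ it is also true that $\Delta$ meets a given finite
stabilizer trivially, and that Lemma 1.1 applies to $\bG$ and to a
given $\bU$. All these conditions are invariant under conjugation by
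$\Gamma$. As $\Gamma\backslash T'$ is finite, we can impose them at all
vertices and edges at once. Then $\Delta$ acts on $T'$ with finite
quotient and trivial edge stabilizers, and its non-trivial vertex
stabilizers are the groups $\Delta\cap\bU$. Bass--Serre theory
[S2, I.5.4] gives the decomposition in (a). We have $r+m\geq2$ because
$\Delta$ is not solvable.

For (b), fix $w\notin S$ and separate the factor at $w$ from the
remaining factors in Lemma 1.1. The groups $Q_1,Q_2$ so obtained are
infinite, since $\Delta$ projects injectively to each.
\end{proof}

\section{Free kernels and cocompact arithmetic lattices}

In this section we consider an epimorphism of profinite groups
$$
\pi:R=\hat F_r\amalg H_1\amalg\cdots\amalg H_m\longrightarrow
Q=Q_1\times Q_2\qquad(m\geq0,\ \ r+m\geq2),
$$
subject to two conditions.
\begin{itemize}
\item[(i)] The groups $Q_1$, $Q_2$ and $H_i$ are infinite and countably
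based.
\item[(ii)] The map $\pi$ is injective on each $H_i$, and $\pi(H_i)$ is
the product of its intersections with $Q_1$ and $Q_2$.
\end{itemize}
We shall prove that $\ker\pi\cong\hat F_\omega$. For $m=0$ this is
known, by the method of Lubotzky and van den Dries [LD] (see
[RZ, Section 8.4], and also [Sh]), and it is how Theorem A is obtained
in [MPSZ]. We show that the same method works in the presence of the
factors $H_i$. Three textbook results are required.

\medskip
\noindent{\it The Kurosh theorem for open subgroups}
[RZ, Theorems 9.1.9, 3.6.2]. An open normal subgroup $M$ of $R$ is the
free profinite product of the groups $g(M\cap H_i)g^{-1}$, where
$1\leq i\leq m$ and $g$ runs through suitable representatives of
$R/MH_i$, and of a free profinite group of rank
\begin{equation}
1+|R:M|\Big(r+m-1-\sum_{i=1}^m\frac1{|H_i:M\cap H_i|}\Big).
\end{equation}

\noindent{\it Gasch\"utz's lemma} [FJ, Lemma 17.7.2]. Any generating
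$s$-tuple of a quotient of $\hat F_s$ lifts to a generating $s$-tuple
of $\hat F_s$. The latter is necessarily a basis [RZ, Lemma 3.3.5].

\medskip
\noindent{\it Iwasawa's criterion} [FJ, Corollary 24.8.3]. A countably
based profinite group $L$ is isomorphic to $\hat F_\omega$ if, for all
epimorphisms $\alpha:L\to E_0$ and $\beta:E\to E_0$ with $E$ finite,
there is an epimorphism $\gamma:L\to E$ with $\beta\gamma=\alpha$.

\medskip
Let $A=A_1\times A_2$, where $A_j$ is open and normal in $Q_j$. These
subgroups form a base of neighbourhoods of $1$ in $Q$. Put
$R_A=\pi^{-1}(A)$, and let $D_A$ be the closed normal subgroup of $R$
generated by the groups $R_A\cap H_i$. By the Kurosh theorem,
$R_A/D_A$ is free profinite, and its rank $\rho(A)$ is given by (1)
with $M=R_A$. It maps onto $A'=A/\pi(D_A)$.

\begin{lem}
As $A$ shrinks to $\{1\}$, we have $\rho(A)-d(A')\to\infty$.
\end{lem}

\begin{proof}
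Put $a_j=|Q_j:A_j|$. By (ii), $\pi(D_A)=Z_1\times Z_2$, where $Z_j$ is
the closed normal subgroup of $Q_j$ generated by the groups
$\pi(H_i)\cap A_j$. Thus
$$
A'=A_1/Z_1\times A_2/Z_2 .
$$
The first factor does not depend on $A_2$. Taking $A_2=Q_2$, we see
from (1) that
$$
d(A_1/Z_1)\leq\rho(A_1\times Q_2)\leq(r+m)a_1 .
$$
By symmetry, $d(A')\leq(r+m)(a_1+a_2)$. On the other hand, since each
$\pi(H_i)$ is infinite, the sum in (1) is eventually at most $1/2$, and
then $\rho(A)\geq a_1a_2/2$. Both $a_1$ and $a_2$ tend to infinity, so
the lemma follows.
\end{proof}

\begin{lem}
The group $L=\ker\pi$ is isomorphic to $\hat F_\omega$.
\end{lem}

\begin{proof}
The group $R$ is countably based, hence so is $L$. Let $\alpha$ and
$\beta$ be as in Iwasawa's criterion. Choose an open normal subgroup
$M$ of $R$ with $M\cap L\leq\ker\alpha$, and extend $\alpha$ to $LM$ by
making it trivial on $M$. For sufficiently small $A$,
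$$
R_A\leq LM,\qquad R_A\cap H_i\leq M\ \ (1\leq i\leq m),\qquad
\rho(A)\geq d(A')+|E|.
$$
The second condition can be met because $\pi$ is injective on $H_i$,
and the third by Lemma 2.1. Then $D_A\leq M$, so $\pi$ and $\alpha$
induce a homomorphism
$$
R_A/D_A\longrightarrow A'\times E_0 .
$$
It is surjective, because its first component is surjective and $L$
maps onto $\{1\}\times E_0$.

Let $g_1,\dots,g_d$ generate $A'$, with $d=d(A')$. The elements
$(g_j,1)$ and $(1,\beta(e))$, for $e\in E$, padded with copies of
$(1,1)$, form a generating $\rho(A)$-tuple of $A'\times E_0$. Lift it
to a basis of $R_A/D_A$, and write $x_e$ for the basis element indexed
by $e$. Define $\gamma:R_A/D_A\to E$ by sending each $x_e$ to $e$ and
the other basis elements to $1$. Then $\beta\gamma=\alpha$, since this
holds on the basis. Each $x_e$ has trivial image in $A'$, and so lies
in $LD_A/D_A$. Hence $\gamma$ induces an epimorphism $L\to E$, as
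required.
\end{proof}

\begin{thm}
For cocompact $\Gamma$ we have $C(\Gamma)\cong\hat F_\omega$.
\end{thm}

\begin{proof}
By Lemma 1.3, Lemma 2.2 applies to
$\hat\Delta=\hat F_r\to\overline\Delta$.
\end{proof}

\section{The profinite completion of a unipotent group}

In this section $\Gamma$ is non-uniform, so that $k$ has characteristic
$p>0$ and $\bG$ has $k$-rank $1$. Let $\bU$ be the unipotent radical of
a proper parabolic $k$-subgroup $\bP$. We identify algebraic groups
with their points over an algebraic closure of $k$.

We use only the general structure of relative root groups
([BT, 3.17, 3.18], [B, Section 21]). A maximal $k$-split torus of $\bP$
acts on ${\rm Lie}\,\bU$ with weights $\chi$ and, possibly, $2\chi$.
The root group $\bZ$ of $2\chi$, taken to be trivial if $2\chi$ is not
a root, is central in $\bU$. Both $\bV=\bU/\bZ\neq0$ and $\bZ$ are
vector groups over $k$, on which the torus acts through the scalars
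$\chi$ and $2\chi$ respectively. The map $\bU\to\bV$ of $k$-varieties
has a section taking $0$ to $I_n$.

The commutator induces a polynomial map $c:\bV\times\bV\to\bZ$ defined
over $k$. The action of the torus gives $c(tx,ty)=t^2c(x,y)$, so $c$ is
homogeneous of degree $2$. Since $c(x,0)=c(0,y)=0$, it follows that $c$
is {\it bilinear}. Let $\bW\leq\bZ$ be the linear span of its values,
a subspace defined over $k$.

The next lemma corresponds to ``property $\mathfrak P$'' of
[MPSZ, Section 4]. The idea of deriving it from commutators is taken
from there, as is the idea of the cardinality count in Theorem 3.2. The
choice of $\bW$ makes a division into types unnecessary, even for
$p=2$.

\begin{lem}
Let $\Theta$ be a subgroup of finite index in $\bU(\cO)$. Then
\begin{itemize}
\item[(a)] $\Theta/(\Theta\cap\bW)$ is an infinite elementary abelian
$p$-group;
\item[(b)] $\Theta$ contains $\bW\cap\bG(\fq)$ for some $\fq\neq\{0\}$.
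\end{itemize}
\end{lem}

\begin{proof}
Clearing denominators in a section $\bV\to\bU$, we find a basis
$e_1,\dots,e_s$ of $\bV(k)$ such that the image of $\bU(\cO)$ contains
each $\cO e_i$. The image of $\Theta$ meets the infinite group
$\cO e_i$ in a subgroup of finite index. So this image is infinite, and
contains $b_ie_i$ for some non-zero $b_i\in\cO$.

(a) The group $\bU/\bW$ is abelian. It is generated by the images of
absolute root subgroups, each a copy of the additive group, and so it
has exponent $p$. The image of $\Theta$ in it is infinite by the
preceding paragraph.

(b) Replacing $\Theta$ by its core, we may assume that it is normal in
$\bU(\cO)$. Then it contains the commutators
$$
c(b_ie_i,be_j)=b\cdot b_i\,c(e_i,e_j)\qquad(b\in\cO).
$$
The vectors $b_i\,c(e_i,e_j)$ span $\bW(k)$. Hence $\Theta$ contains the
$\cO$-span of a basis of $\bW(k)$. The coordinates of $g\in\bW$ in this
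basis are polynomials over $k$, without constant term, in the entries
of $g-I_n$. Take $\fq$ to be generated by a common denominator of their
coefficients.
\end{proof}

\begin{thm}
Let $\Theta$ be a subgroup of finite index in $\bU(\cO)$. There is an
isomorphism
$$
\hat\Theta\cong K_p\times\overline\Theta
$$
whose second component is the natural map.
\end{thm}

\begin{proof}
Put $W=\Theta\cap\bW$ and $K=C(\Theta)$. By Lemma 3.1(b), applied to
all finite index subgroups of $\Theta$, the profinite and congruence
topologies of $\Theta$ agree on $W$. So the closure of $W$ in
$\hat\Theta$ maps injectively to $\overline\Theta$, that is, it meets
$K$ trivially. Therefore $K$ embeds in $\widehat{\Theta/W}$, which is
an elementary abelian pro-$p$ group. Every closed subgroup of such a
group is a retract, by Pontryagin duality and the splitting of
surjections of $\mathbb F_p$-vector spaces. We obtain a retraction
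$\hat\Theta\to K$, and hence an isomorphism
$\hat\Theta\cong K\times\overline\Theta$.

It remains to identify $K$. We have
$$
{\rm Hom}(\Theta,\mathbb F_p)={\rm Hom}(\hat\Theta,\mathbb F_p)\cong
{\rm Hom}(K,\mathbb F_p)\oplus{\rm Hom}(\overline\Theta,\mathbb F_p).
$$
The left side has cardinality $2^{\aleph_0}$, by Lemma 3.1(a) and the
countability of $\Theta$. The last summand is countable, as
$\overline\Theta$ is countably based. So the dual of $K$ has
cardinality, and therefore dimension, $2^{\aleph_0}$. Thus
$K\cong K_p$.
\end{proof}

\section{Non-uniform arithmetic lattices: the decomposition}

We first recall the free profinite product of a constant family
([Ha], [Me2]). Let $X$ be a profinite space and $K$ a profinite group.
Call a map from $X\times K$ to a profinite group {\it admissible} if it
is continuous and is a homomorphism on each $\{x\}\times K$. The {\it
free profinite product over $X$ of copies of $K$}, written $K^{[X]}$,
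is the target of the universal admissible map. For finite $X$ it is the
usual free profinite product. In general it is the inverse limit of the
groups $K^{[X']}$ over the finite quotients $X'$ of $X$, because an
admissible map to a finite group factors through some $X'\times K$.

The next lemma is all that we need in place of the theorem on normal
subgroups in [Z]. Its second half adapts the familiar description of
the normal closure of a free factor. For other proofs of subgroup
theorems by universal properties, see [RS].

\begin{lem}
Let $K,H_0,\dots,H_m$ be profinite groups and let
$$
\phi:R^*=H_0\amalg(K\times H_1)\amalg\cdots\amalg(K\times H_m)
\longrightarrow R=H_0\amalg H_1\amalg\cdots\amalg H_m
$$
be the epimorphism which kills the copies of $K$. Let $L$ be a closed
normal subgroup of $R$ with $L\cap H_i=\{1\}$ for $1\leq i\leq m$. Then
$$
\phi^{-1}(L)\cong L\amalg K^{[X]},\qquad\mbox{where }\
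X=\bigsqcup_{i=1}^m R/LH_i .
$$
\end{lem}

\begin{proof}
Put $Y=\bigsqcup_{i=1}^mR/H_i$. This is an inverse limit of finite
$R$-sets, so $R$ acts continuously on $K^{[Y]}$ by permuting the
factors. Let $J$ be a closed subgroup of $R$ and $E$ a profinite group.
A homomorphism $K^{[Y]}\rtimes J\to E$ amounts to a homomorphism
$\psi:J\to E$ together with an admissible map $f:Y\times K\to E$
satisfying
\begin{equation}
f(gy,z)=\psi(g)f(y,z)\psi(g)^{-1}\qquad(g\in J,\ y\in Y,\ z\in K).
\end{equation}

First take $J=R$. By (2), $f$ is determined by the homomorphisms
$f_i:K\to E$ attached to the base points of the orbits $R/H_i$. The
only constraint on $f_i$ is that its image commute with $\psi(H_i)$.
So the data $(\psi,f_1,\dots,f_m)$ are exactly those of a homomorphism
$R^*\to E$. It follows that $R^*\cong K^{[Y]}\rtimes R$. This
isomorphism is the identity on each $H_i$ and takes the copies of $K$
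into $K^{[Y]}$, so it turns $\phi$ into the projection onto $R$. Hence
$$
\phi^{-1}(L)\cong K^{[Y]}\rtimes L .
$$

Now take $J=L$. Each map $R\to R/LH_i$ has a continuous section
[RZ, Proposition 2.2.2]. These give a continuous section $\sigma$ of
$Y\to L\backslash Y=X$. The group $L$ acts freely on $Y$, since it is
normal and meets $H_1,\dots,H_m$ trivially. So
$(g,x)\mapsto g\sigma(x)$ is a continuous bijection $L\times X\to Y$,
and by compactness a homeomorphism. Given $\psi$, every admissible map
on $\sigma(X)\times K$ therefore extends uniquely to an admissible map
satisfying (2). Thus $K^{[Y]}\rtimes L$ has the universal property of
$L\amalg K^{[X]}$.
\end{proof}

Theorem B now follows.

\begin{thm}
Let $\Gamma$ be non-uniform and $p={\rm char}\,k$. Then
$$
C(\Gamma)\cong\hat F_\omega\amalg K_p^{[X]},
$$
where $X$ is the Cantor set.
\end{thm}

\begin{proof}
Take $\Delta$ as in Lemma 1.3, so that $m\geq1$. Profinite completion
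takes free products to free profinite products. By Theorem 3.2,
$$
\hat\Delta\cong\hat F_r\amalg(K_p\times\overline\Theta_1)\amalg\cdots
\amalg(K_p\times\overline\Theta_m),
$$
and the natural map $\hat\Delta\to\overline\Delta$ kills the copies of
$K_p$. It therefore equals $\pi\phi$, where $\phi$ is as in Lemma 4.1
and
$$
\pi:\hat F_r\amalg\overline\Theta_1\amalg\cdots\amalg\overline\Theta_m
\longrightarrow\overline\Delta
$$
is an epimorphism restricting to the inclusion on each
$\overline\Theta_i$. Put $L=\ker\pi$. Conditions (i) and (ii) of
Section 2 hold by Lemmas 1.3 and 3.1(a), so $L\cong\hat F_\omega$ by
Lemma 2.2. Lemma 4.1 now gives
$$
C(\Gamma)=C(\Delta)=\phi^{-1}(L)\cong\hat F_\omega\amalg K_p^{[X]},
\qquad X=\bigsqcup_{i=1}^m\overline\Delta/\overline\Theta_i .
$$
Each $\overline\Theta_i$ is nilpotent, so by Lemma 1.1 it is not open
in $\overline\Delta$. Thus $X$ is a non-empty, countably based
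profinite space without isolated points, and so is homeomorphic to the
Cantor set.
\end{proof}

\section{Rationality of unipotent radicals}

We conclude with Theorem C. The proof is the standard contraction
argument of reduction theory; compare [BW, Section 3] and [MW].

\begin{thm}
Let $\bP$ be a minimal parabolic $k_v$-subgroup of $\bG$, with
unipotent radical $\bU$. If $\bU(k_v)\cap\bG(k)$ contains an element
$u\neq1$, then $\bP$ and $\bU$ are defined over $k$.
\end{thm}

\begin{proof}
Choose a $k_v$-point $a$ of a maximal $k_v$-split torus of $\bP$ such
that $a^{-j}ua^j\to1$ as $j\to\infty$. For a vertex $x$ on the axis of
$a$, the vertices $a^jx$ with $j\geq0$ are evenly spaced along the ray
from $x$ to the end corresponding to $\bP$.

Suppose that infinitely many edges of this ray lie in no member of
$\mathcal B$. Such edges are within a bounded distance of $\Gamma x$.
So for infinitely many $j$ we can write $a^j=\gamma_jh_j$, with
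$\gamma_j\in\Gamma$ and $h_j$ in a fixed compact subset of $G$. Then
$$
1\neq\gamma_j^{-1}u\gamma_j=h_j(a^{-j}ua^j)h_j^{-1}\longrightarrow1 .
$$
But $u\in\bG(k)$ commensurates $\Gamma$. Hence $\Gamma u\Gamma$ is a
finite union of cosets of $\Gamma$, and has no accumulation point in
$G$. This is a contradiction.

Since the horoballs are disjoint, the ray eventually stays in a single
member of $\mathcal B$, and so converges to its centre. By Theorem 1.2,
$\bP$ is defined over $k$, and hence so is $\bU$.
\end{proof}

\end{document}
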